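\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
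\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Finite groups of autoequivalences of generic K3~surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Lai showed that a nontrivial finite group of autoequivalences of a complex projective K3~surface of Picard number one is generated by an anti-symplectic involution, and they counted these groups up to conjugation. We give a short proof which needs no modular curves, orbifold fundamental groups, or free products. In degree $2n\geq4$, it matches the conjugacy classes with the ways of writing $n$ as a sum of two coprime squares. The same lattice argument also recovers their classification modulo even shifts.
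\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $X$ be a complex projective K3~surface with $\Pic(X)=\bZ h$, where $h$ is ample of degree $h^2=2n$, and let $\Aut(\Db(X))$ be the group of $\bC$-linear exact autoequivalences of its bounded derived category. Torsion in this group is easy to find in the two lowest degrees. For $n=1$, there is the covering involution $\iota$ of the double plane $X\to\bP^2$. For $n=2$, the spherical twist along $\cO_X$ followed by tensoring with $\cO_X(1)$ is a functor $\Theta$ with $\Theta^4=[2]$ \cite{CK08}, which produces the involution $\Theta^2[-1]$. Fan and Lai found all the torsion in all degrees. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1.1]{FL23}}]
\label{thm:main}
Suppose that the K3~surface $X$ has Picard number one and degree $2n$. A finite subgroup $G\neq\{\id\}$ of $\Aut(\Db(X))$ consists of the identity and one anti-symplectic involution. Up to conjugation, the number of such $G$ is
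$$\begin{cases}
    1 & \text{for } n=1,2,\\
    2^{a-1} & \text{for } n=2^\ell p_1^{k_1}\cdots p_a^{k_a}
        \text{ with distinct primes } p_j\equiv1 \ (\mathrm{mod}\ 4),\\
    0 & \text{for all other } n,
\end{cases}$$
where $\ell\in\{0,1\}$ and $a,k_j\geq1$.
\end{thm}

For $n\geq2$, our proof gives a bijection between these conjugacy classes and the integer solutions of
$$
    n=x^2+y^2,\qquad 0<x\leq y,\qquad \gcd(x,y)=1.
$$
For instance, the two classes in degree $130$ come from $65=1^2+8^2=4^2+7^2$. The count takes place in the Gaussian integers, and it works verbatim in the Eisenstein integers. This leads to the companion result for the quotient by the group $\bZ[2]$ of even shifts. We write $\bZ_m$ for a cyclic group of order $m$, and $\bZ_2[1]$ for the subgroup of this quotient generated by $[1]$.

\begin{thm}[{\cite[Theorem~1.2]{FL23}}]
\label{thm:mod2}
With $X$ as above, a maximal finite subgroup $G$ of $\Aut(\Db(X))/\bZ[2]$ is the direct product of its symplectic part $G_s$ and $\bZ_2[1]$.
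\begin{itemize}
    \item If $n=1$ or $2$, then all such $G$ are conjugate, and $G_s\cong\bZ_6$ or $\bZ_4$, respectively.
    \item If $n\geq3$, then $G_s$ has order at most $3$. The subgroups isomorphic to $\bZ_2\times\bZ_2[1]$ fall into as many conjugacy classes as in Theorem~\ref{thm:main}. Those isomorphic to $\bZ_3\times\bZ_2[1]$ fall into $2^{a-1}$ classes if $n=3^\ell p_1^{k_1}\cdots p_a^{k_a}$ with $\ell\in\{0,1\}$, $a,k_j\geq1$, and distinct primes $p_j\equiv1\pmod 3$. They do not exist for any other $n\geq3$.
\end{itemize}
\end{thm}

\subsection{Earlier work}

Fan and Lai start from three general theorems on K3~surfaces: the description of the action of autoequivalences on cohomology \cite{HMS09}, Bridgeland's covering theorem for the distinguished component $\Stab^\dag(X)$ of the stability manifold \cite{Bri08}, and the theorem of Bayer--Bridgeland that this component is invariant and contractible in Picard number one \cite{BB17}. We start from the same three theorems and do not reprove them. What we replace is the passage from them to Theorem~\ref{thm:main}.

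In \cite[Sections~3--5]{FL23}, this passage goes through the action of the Fricke group on the upper half-plane \cite{Dol96,Kaw14}. The elliptic points and punctures of the quotient are located by means of Fricke's results on the ramification of a double cover of modular curves. The orbifold fundamental group is then computed as a free product, and its torsion is counted by Kurosh's theorem and the formulas for the elliptic points of $\Gamma_0(n)$. Returning from $\Aut(\Db(X))/\bZ[2]$ to $\Aut(\Db(X))$ uses a computation on discriminant groups and the following answer to the categorical Nielsen realization problem.

\begin{thm}[{\cite[Theorem~1.4]{FL23}}]
\label{thm:nielsen}
For any complex projective K3~surface $X$, the points of $\Stab^\dag(X)/\bC$ have finite stabilizers in $\Aut(\Db(X))/\bZ[2]$. In Picard number one, each finite subgroup lies in one of these stabilizers.
\end{thm}

That route also yields a free product decomposition, which ours does not. Among later developments, Wang \cite{Wan26} answers the question on categorical entropy raised in \cite{FL23}, and Fan--Lee--Li \cite{FLL26} announce the contractibility of $\Stab^\dag(X)$ for every Picard number. Neither result is used here.

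\subsection{From fixed points to sums of two squares}

Our proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}[label=(\arabic*)]
    \item An autoequivalence of prime order fixes a stability condition, because it cannot act freely on a contractible manifold.
    \item Since the Mukai lattice is unimodular, such an autoequivalence is an anti-symplectic involution. For $n\geq2$, its invariant lattice is $\bZ[i]$ with the form $2|z|^2$.
    \item The algebraic Mukai lattice is the orthogonal complement of a vector $t$ of square $-2n$ in the lattice of integral $2\times2$ matrices. Rather than fixing $t$ and moving $\bZ[i]$, we fix $\bZ[i]$ and move $t$. This turns $t$ into a Gaussian integer of norm $n$.
\end{enumerate}
This argument is independent of Theorems~\ref{thm:mod2} and \ref{thm:nielsen}, and no result of \cite{FL23} is assumed anywhere in the paper.

Several of the ideas have antecedents. Classifying finite subgroups through the stability conditions they fix is the strategy of \cite{FL23}, and the lifting of isometries at a fixed point is due to Huybrechts \cite{Huy16b}. Step~(2) is an instance of Nikulin's method of coinvariant lattices \cite{Nik79}. The two lattices that arise in this paper are familiar from Gushel--Mukai and cubic fourfolds \cite{KP18,AT14}. The exchange of roles in step~(3) is in the spirit of the Kneser--Nishiyama method \cite{Nis96}, and the normal form it requires is the textbook one for elliptic elements of $\mathrm{SL}(2,\bZ)$ \cite[Section~2.3]{DS05}.

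\subsection*{Organization of the paper}
Section~\ref{sec:lattice} lists the results we quote and contains the lattice theory. Theorem~\ref{thm:main} is proved in Section~\ref{sec:finite}. In Section~\ref{sec:mod2}, we reproduce the argument of Fan and Lai for Theorem~\ref{thm:nielsen}, and then deduce Theorem~\ref{thm:mod2} from the same lattice theory.

\section{Rotations of the Mukai lattice}
\label{sec:lattice}

After fixing notation, we describe the symplectic Hodge isometries which rotate the plane of a central charge. They are governed by two lattices of rank two, whose embeddings we then count.

\subsection{Preliminaries on autoequivalences and stability conditions}
\label{subsec:prelim}

Let $X$ be a complex projective K3~surface. Its Mukai lattice $\Lambda=H^*(X,\bZ)$, with the pairing
$$
    (r,D,s)\cdot(r',D',s')=D\cdot D'-rs'-r's,
$$
is even and unimodular of signature $(4,20)$. Put $N=H^0(X,\bZ)\oplus\NS(X)\oplus H^4(X,\bZ)$ and $T=N^\perp$. By a \emph{root} we mean a vector of $N$ with square $-2$.

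Consider the vectors $Z\in N_\bC$ whose real and imaginary parts span a positive plane $P_Z\subseteq N_\bR$. They form two connected components, according to the orientation they give to $P_Z$. Let $\cP^+$ be the component containing $e^{ih}$ for $h$ ample, and let $\cP_0^+\subseteq\cP^+$ consist of the vectors orthogonal to no root. The Hodge isometries of $\Lambda$ which preserve $\cP^+$ are called orientation-preserving. They form a subgroup $\Gamma$ of index two.

An autoequivalence $\Phi$ induces a Hodge isometry $\Phi^H$, and we write $\cI$ for the kernel of $\Phi\mapsto\Phi^H$. A stability condition $\sigma$ has a central charge $Z_\sigma\in N_\bC$, and $Z_{\Phi(\sigma)}=\Phi^H(Z_\sigma)$. The component $\Stab^\dag(X)$ containing the geometric stability conditions is a finite-dimensional complex manifold. We quote the following results.
\begin{enumerate}[label=(F\arabic*)]
    \item\label{F:image} The image of $\Phi\mapsto\Phi^H$ is $\Gamma$ \cite[Corollary~3]{HMS09}.
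    \item\label{F:cover} The map $\sigma\mapsto Z_\sigma$ is a normal covering $\Stab^\dag(X)\to\cP_0^+$. Its deck group is the subgroup of $\cI$ preserving $\Stab^\dag(X)$ \cite[Theorem~1.1]{Bri08}.
    \item\label{F:BB} In Picard number one, $\Stab^\dag(X)$ is contractible and is preserved by all autoequivalences \cite[Theorem~1.3]{BB17}.
    \item\label{F:sign} In Picard number one, a Hodge isometry of $\Lambda$ acts on $T$ as $\id$ or $-\id$, that is, it is symplectic or anti-symplectic \cite[Corollary~3.3.5]{Huy16a}.
    \item\label{F:vector} Primitive vectors of $H^2(X,\bZ)$ with equal squares are related by an isometry of this lattice \cite[Corollary~14.1.10]{Huy16a}.
\end{enumerate}
From now on, $X$ has Picard number one and degree $2n$, except where we say otherwise. Thus $N$ has signature $(2,1)$, and $N^*/N$ is cyclic of order $2n$.

\subsection{Symplectic rotations of positive planes}

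Put $\omega=e^{2\pi i/3}$. We regard the rings $\bZ[i]$ and $\bZ[\omega]$ as even lattices in which $z$ has square $2|z|^2$. They are the lattices $A_1\oplus A_1$ and $A_2$, of determinants $4$ and $3$. No other even positive-definite lattice of rank two has determinant at most $4$. Indeed, a reduced Gram matrix $\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$, where $0\leq b\leq a\leq c$, has determinant at least $3ac$. In particular, neither lattice has a proper even overlattice, so their copies in $\Lambda$ are primitive.

\begin{defn}
A sublattice $L\subseteq N$ is \emph{admissible} if it is isometric to $\bZ[i]$ or $\bZ[\omega]$ and is orthogonal to no root. The second condition says that $L_\bR=P_Z$ for some $Z\in\cP_0^+$.
\end{defn}

Such an $L$ has a basis of two vectors of square $2$. The product $\rho_L$ of the reflections along them is a symplectic Hodge isometry. It is the identity on $L^\perp$, and it rotates $L_\bR$ by $\pi$ if $L\cong\bZ[i]$ and by $\pm2\pi/3$ if $L\cong\bZ[\omega]$. The next lemma is a converse to this construction.

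\begin{lemma}
\label{lemma:rotation}
Let $Z\in\cP_0^+$, and let $\phi\neq\id$ be a symplectic Hodge isometry which rotates $P_Z$ by an angle $\theta\in(-\pi,\pi]$. Let $\varepsilon=\pm1$ be its eigenvalue on the line $W=P_Z^\perp\cap N_\bR$. Then $\theta\neq0$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{rot:plus} If $\varepsilon=1$, then $L=P_Z\cap N$ is admissible and $\phi=\rho_L^{\pm1}$.
    \item\label{rot:minus} If $\varepsilon=-1$, then $n\leq3$. If moreover $\theta=\pi$, then $n=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the orthogonal decomposition $\Lambda_\bR=P_Z\oplus W\oplus T_\bR$, the image of $1-\phi$ is the sum of the summands on which $\phi$ is not the identity. This image is defined over $\mathbb{Q}$, so it is spanned by a primitive nondegenerate sublattice $S\subseteq N$. Since $\Lambda$ is unimodular, each $v\in S^*$ is the orthogonal projection of some $x\in\Lambda$, and then $(1-\phi)v=(1-\phi)x\in S$. Hence
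\begin{equation}
\label{eqn:coinvariant}
    (1-\phi)S^*\subseteq S\subseteq S^*,
    \qquad\text{so}\qquad
    |\det S| \ \text{ divides } \ \det(1-\phi|_S).
\end{equation}

If $\theta=0$, then $\varepsilon=-1$ and $S_\bR=W$. By \eqref{eqn:coinvariant}, the even negative lattice $S$ is generated by a root. This root is orthogonal to $Z$, which is impossible. Thus $\theta\neq0$.

If $\varepsilon=1$, then $S_\bR=P_Z$, and $\det S$ divides the positive integer $2-2\cos\theta\leq4$. So either $S\cong\bZ[i]$ and $\theta=\pi$, or $S\cong\bZ[\omega]$ and $\theta=\pm2\pi/3$. This proves \ref{rot:plus}.

If $\varepsilon=-1$, then $S=N$. For $\theta\neq\pi$, we get $2n\leq2(2-2\cos\theta)<8$. For $\theta=\pi$, the first inclusion in \eqref{eqn:coinvariant} reads $2N^*\subseteq N$, so $n=1$. This proves \ref{rot:minus}.
\end{proof}

\subsection{Counting admissible sublattices}

Let $R=\bZ[\zeta]$ with $\zeta=i$ or $\omega$. Its isometry group $\uO(R)$ is generated by multiplication by units and complex conjugation. An element of $R$ is \emph{primitive} if no rational prime divides it.

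\begin{prop}
\label{prop:bijection}
The $\Gamma$-orbits of sublattices $L\subseteq N$ isometric to $R$ are in bijection with the $\uO(R)$-orbits of primitive elements $\nu\in R$ with $|\nu|^2=n$. Such an $L$ is admissible if and only if $(R,n)$ is neither $(\bZ[i],1)$ nor $(\bZ[\omega],3)$.
\end{prop}

\begin{proof}
By \ref{F:vector}, we can write $h=e+nf$, where $e,f\in H^2(X,\bZ)$ satisfy $e^2=f^2=0$ and $e\cdot f=1$. Set
$$
    M=H^0(X,\bZ)\oplus\bZ e\oplus\bZ f\oplus H^4(X,\bZ),
    \qquad t=e-nf.
$$
Then $\Lambda=M\oplus M^\perp$, $N=M\cap t^\perp$, and $T=\bZ t\oplus M^\perp$. So the group of symplectic Hodge isometries is the stabilizer $\uO(M)_t$. Both $\uO(M)_t$ and $\Gamma$ have index two in the group of all Hodge isometries, and $L$ is preserved by an element outside each of them: by $-\id$, and by the reflection along a vector of $L$ with square $2$, respectively. The two groups therefore have the same orbits on these sublattices, and we may work with $\uO(M)_t$.

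The lattice $M$ is a sum of two hyperbolic planes. We identify it with the lattice $\End_\bZ(R)$ of integral $2\times2$ matrices, in which $A\cdot A=2\det A$. The maps $A\mapsto g_1Ag_2$ with $g_1,g_2\in\GL(2,\bZ)$ and $\det g_1=\det g_2$ are isometries. They show that $\uO(M)$ is transitive on each of the following sets.
\begin{itemize}
    \item \emph{Primitive vectors of square $-2n$.} The Smith normal form takes such a matrix to $\mathrm{diag}(1,-n)$, and $\det g_1=\det g_2$ because the determinant is unchanged.
    \item \emph{Sublattices isometric to $R$.} Let $A,B$ be the basis corresponding to $1,\zeta$. After multiplying by $A^{-1}$, we may assume that $A$ is the identity. Then $\det B=1$, and $\tr B$ is the pairing of $A$ with $B$, namely $\zeta+\bar\zeta$. So $B$ satisfies the minimal polynomial of $\zeta$, and it makes $\bZ^2$ a torsion-free $R$-module of rank one. This module is free since $R$ is a principal ideal domain. Hence $B$ is conjugate to multiplication by $\zeta$, and the sublattice is conjugate to $L_0=\{z\mapsto\alpha z\mid\alpha\in R\}$.
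\end{itemize}
Now consider the $\uO(M)$-orbits of pairs $(t',L)$ with $t'$ in the first set, $L$ in the second, and $t'\perp L$. Normalizing $t'=t$ identifies them with the orbits we wish to count. Normalizing $L=L_0$ identifies them with the orbits of the stabilizer of $L_0$ on the primitive vectors of square $-2n$ in $M\cap L_0^\perp$.

Every real-linear endomorphism of $\bC$ has the form $z\mapsto\alpha z+\nu\bar z$, with determinant $|\alpha|^2-|\nu|^2$. Therefore
$$
    M\cap L_0^\perp=\{z\mapsto\nu\bar z\mid\nu\in R\}
$$
is a copy of $R$ with the sign of the form reversed. The stabilizer of $L_0$ acts on it through the whole of $\uO(R)$, since it contains left multiplication by units and conjugation by $z\mapsto\bar z$. This gives the bijection.

In this model, a root orthogonal to $L$ is a unit $\eta\in R$ perpendicular to $\nu$, that is, with $\nu/\eta$ purely imaginary. The purely imaginary primitive elements are $\pm i$ in $\bZ[i]$ and $\pm\sqrt{-3}$ in $\bZ[\omega]$. Their multiples by units are exactly the elements of norm $1$ and $3$, respectively. This proves the last assertion.
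\end{proof}

\begin{cor}
\label{cor:count}
Put $(q,m)=(2,4)$ for $R=\bZ[i]$ and $(q,m)=(3,3)$ for $R=\bZ[\omega]$. The number of $\Gamma$-orbits of admissible sublattices isometric to $R$ is
$$\begin{cases}
    1 & \text{if } (R,n)=(\bZ[i],2) \text{ or } (\bZ[\omega],1),\\
    2^{a-1} & \text{if } n=q^\ell p_1^{k_1}\cdots p_a^{k_a}
        \text{ with distinct primes } p_j\equiv1\ (\mathrm{mod}\ m),\\
    0 & \text{otherwise},
\end{cases}$$
where $\ell\in\{0,1\}$ and $a,k_j\geq1$.
\end{cor}

\begin{proof}
In $R$, the prime $q$ ramifies, the primes $p\equiv1\pmod m$ split, and the others are inert. By unique factorization, the primitive elements are thus the products $\eta\,\varpi^\ell\varpi_1^{k_1}\cdots\varpi_a^{k_a}$ with $a\geq0$, where $\eta$ is a unit, $\varpi$ is a prime over $q$, $\ell\in\{0,1\}$, and the $\varpi_j$ are primes over distinct split primes $p_j$. Given the norm, there are two choices for each $\varpi_j$ up to units, and conjugation reverses all of these choices. For $a\geq1$, this leaves $2^{a-1}$ orbits. For $a=0$, there is one orbit for each of $n=1$ and $n=q$, and we discard the two cases that are not admissible.
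\end{proof}

\section{Finite subgroups of autoequivalences}
\label{sec:finite}

In this section, we prove Theorem~\ref{thm:main}. We first find the cohomological action of an autoequivalence of prime order, and then show that this action determines its conjugacy class.

\subsection{Autoequivalences of prime order}

By \ref{F:cover} and \ref{F:BB}, the group $\cI$ acts simply transitively on each fiber of $\Stab^\dag(X)\to\cP_0^+$. This has the following consequence, which is a case of \cite[Proposition~1.4]{Huy16b}.

\begin{lemma}
\label{lemma:lift}
For $\sigma\in\Stab^\dag(X)$, the map $\Phi\mapsto\Phi^H$ is an isomorphism from the stabilizer of $\sigma$ in $\Aut(\Db(X))$ onto the stabilizer of $Z_\sigma$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\phi\in\Gamma$ fix $Z_\sigma$. By \ref{F:image}, its lifts form a coset of $\cI$. They all preserve the fiber over $Z_\sigma$, so exactly one of them fixes $\sigma$.
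\end{proof}

\begin{prop}
\label{prop:prime}
An autoequivalence $\Phi$ of prime order fixes a point of $\Stab^\dag(X)$ and is an anti-symplectic involution. Moreover, either $\Phi^H=-\rho_L$ for an admissible $L\cong\bZ[i]$, or $n=1$ and $\Phi^H$ is the identity on $N$.
\end{prop}

\begin{proof}
Let $p$ be the order of $\Phi$. If $\Phi$ had no fixed point, then $\langle\Phi\rangle$ would act freely on $\Stab^\dag(X)$. By \ref{F:BB}, the quotient would be a finite-dimensional manifold of type $K(\bZ_p,1)$. This is impossible, because $\bZ_p$ has nonzero homology in every odd degree; see \cite[Proposition~2.45]{Hat02}. So $\Phi$ fixes some $\sigma$.

By Lemma~\ref{lemma:lift}, the isometry $\phi=\Phi^H$ has order $p$ and fixes $P_{Z_\sigma}$ pointwise. It cannot be symplectic, since Lemma~\ref{lemma:rotation} excludes $\theta=0$. By \ref{F:sign}, the isometry $-\phi$ is then symplectic, and it rotates $P_{Z_\sigma}$ by $\pi$. The two cases of Lemma~\ref{lemma:rotation} for $-\phi$ are the two alternatives in the statement. In both of them $\phi^2=\id$, so $p=2$.
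\end{proof}

\subsection{Conjugacy classes of involutions}

It remains to compare conjugation in $\Aut(\Db(X))$ with conjugation in $\Gamma$.

\begin{lemma}
\label{lemma:conjugate}
Two involutions $\Phi,\Phi'\in\Aut(\Db(X))$ are conjugate if and only if $\Phi^H$ and $(\Phi')^H$ are conjugate in $\Gamma$.
\end{lemma}

\begin{proof}
Only the ``if'' part needs proof, and by \ref{F:image} we may assume that $\Phi$ and $\Phi'$ induce the same isometry $\phi$. By Proposition~\ref{prop:prime}, they have fixed points $\sigma$ and $\sigma'$, and the fixed locus of $\phi$ in $\cP_0^+$ is either all of $\cP_0^+$ or the set of positively oriented bases of a plane $L_\bR$. In both cases, it is path-connected.

Join $Z_\sigma$ to $Z_{\sigma'}$ within this locus, and lift the path starting from $\sigma$. By uniqueness of path lifting, $\Phi$ fixes the lifted path pointwise. Replacing $\sigma$ by the endpoint, we get $Z_\sigma=Z_{\sigma'}$, so $\sigma=\Psi(\sigma')$ for some $\Psi\in\cI$. Now $\Phi$ and $\Psi\Phi'\Psi^{-1}$ both fix $\sigma$ and induce $\phi$. They are equal by Lemma~\ref{lemma:lift}.
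\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The action on $T$ defines a homomorphism $G\to\{\pm1\}$. Its kernel has no element of prime order by Proposition~\ref{prop:prime}, so it is trivial. Hence $G$ is generated by an anti-symplectic involution.

Let $n\geq2$. If $L\cong\bZ[i]$ is admissible, then the involution $-\rho_L$ has invariant lattice $L$. It fixes a point of $\cP_0^+$, so it lies in $\Gamma$ and lifts to an involution by Lemma~\ref{lemma:lift}. By Proposition~\ref{prop:prime} and Lemma~\ref{lemma:conjugate}, taking invariant lattices is therefore a bijection from the conjugacy classes of involutions to the $\Gamma$-orbits of admissible $L\cong\bZ[i]$. These are counted in Corollary~\ref{cor:count}.

For $n=1$, there is no admissible $L\cong\bZ[i]$. So every involution acts as $\id$ on $N$ and as $-\id$ on $T$, and is conjugate to the covering involution $\iota$ by Lemma~\ref{lemma:conjugate}.
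\end{proof}

\section{Finite subgroups modulo even shifts}
\label{sec:mod2}

We turn to the group $\overline{\Aut}=\Aut(\Db(X))/\bZ[2]$. Its finite subgroups are contained in isotropy groups of points of $\Stab^\dag(X)/\bC$, and we read off these isotropy groups from Lemma~\ref{lemma:rotation}.

\subsection{The realization problem}

The arguments in this subsection are those of \cite[Proposition~3.3 and Theorem~5.2]{FL23}, and are included for completeness. Recall that $\bC$ acts freely on stability conditions and commutes with autoequivalences. It satisfies $Z_{\sigma\cdot\lambda}=e^{-i\pi\lambda}Z_\sigma$, and $k\in\bZ$ acts as the shift $[k]$. For $y=\sigma\cdot\bC\in\Stab^\dag(X)/\bC$, let $G_y\subseteq\overline{\Aut}$ be the stabilizer of $y$, and let $\Gamma_y\subseteq\Gamma$ be the stabilizer of the line $\bC Z_\sigma$.

\begin{lemma}
\label{lemma:lift-mod2}
For any Picard number, $\Gamma_y$ is finite and the natural map $G_y\to\Gamma_y$ is injective. In Picard number one, this map is an isomorphism.
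\end{lemma}

\begin{proof}
The discrete group $\Gamma_y$ preserves the positive four-space $P_{Z_\sigma}\oplus(H^{2,0}\oplus H^{0,2})(X,\bR)$ and its negative-definite complement, so it is finite. Suppose that $\Phi\in\cI$ and $\Phi(\sigma)=\sigma\cdot\lambda$. Then $\lambda$ is an even integer, and $\Phi[-\lambda]\in\cI$ fixes $\sigma$. Hence $\Phi=[\lambda]$ by \ref{F:cover}, which proves injectivity. In Picard number one, let $\phi\in\Gamma_y$ multiply $Z_\sigma$ by $e^{-i\pi\lambda}$. Since $\cI$ is transitive on the fiber over $\phi(Z_\sigma)$, some lift of $\phi$ sends $\sigma$ to $\sigma\cdot\lambda$.
\end{proof}

Return to Picard number one, and let $Y\subseteq\Stab^\dag(X)/\bC$ be the locus where $Z_\sigma^2=0$. The isotropic lines spanned by vectors of $\cP^+$ are the lines $\bC e^{zh}$ with $z$ in the upper half-plane $\cH$, and they correspond bijectively to the positive planes in $N_\bR$. By \ref{F:cover}, the space $Y$ covers an open subset of $\cH$, and $\cI$ is transitive on the fibers. Thus $Y$ is a Riemann surface on which $\overline{\Aut}$ acts holomorphically.

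The preimage of $Y$ in $\Stab^\dag(X)$ is a principal $\bC$-bundle over $Y$, and it is a deformation retract of $\Stab^\dag(X)$ \cite[Lemma~2.1]{BB17}. So $Y$ is connected and simply connected by \ref{F:BB}. As it has a nonconstant holomorphic map to $\cH$, the uniformization theorem gives $Y\cong\cH$.

\begin{proof}[Proof of Theorem~\ref{thm:nielsen}]
The stabilizers are finite by Lemma~\ref{lemma:lift-mod2}. In Picard number one, a finite subgroup of $\overline{\Aut}$ acts on $Y\cong\cH$ by hyperbolic isometries. It fixes the circumcenter of any of its orbits, and so lies in $G_y$ for some $y\in Y$.
\end{proof}

\subsection{Isotropy groups and maximal finite subgroups}

For $y\in Y$, let $P_y\subseteq N_\bR$ be the corresponding positive plane. Lemma~\ref{lemma:lift-mod2} identifies $G_y$ with the group of Hodge isometries which rotate $P_y$. Since $[1]$ acts as $-\id$, we have
$$
    G_y=G_{y,s}\times\bZ_2[1]
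$$
by \ref{F:sign}, where $G_{y,s}$ is the symplectic part. Call $y$ \emph{special} if $P_y\cap N$ is admissible.

\begin{prop}
\label{prop:isotropy}
The group $G_{y,s}$ is cyclic. Its order is given by the following table, in which a dash marks a case that does not occur.
$$\begin{array}{c|ccc}
    & y\text{ not special} & P_y\cap N\cong\bZ[i] & P_y\cap N\cong\bZ[\omega]\\ \hline
    n=1 & 2 & - & 6\\
    n=2 & 1 & 4 & -\\
    n\geq3 & 1 & 2 & 3
\end{array}$$
\end{prop}

\begin{proof}
The dashes come from Corollary~\ref{cor:count}. By Lemma~\ref{lemma:rotation}, the angle $\theta$ embeds the finite group $G_{y,s}$ into the circle, so it is cyclic. The kernel of the character $\varepsilon\colon G_{y,s}\to\{\pm1\}$ is $\langle\rho_L\rangle$ if $L=P_y\cap N$ is admissible, and is trivial otherwise. It remains to show that $\varepsilon$ is nontrivial exactly when $n=1$, or when $n=2$ and $y$ is special.

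For $n=1$, the element $-\iota^H$ lies in $G_{y,s}$ and has $\varepsilon=-1$. Let $n\geq2$, and suppose that $\phi\in G_{y,s}$ has $\varepsilon=-1$. Lemma~\ref{lemma:rotation} gives $n\leq3$ and $\theta\neq0,\pi$. So $\phi^2$ is a nontrivial element of $\ker\varepsilon$, and $y$ is special. There is no admissible sublattice for $n=3$, so $n=2$.

Conversely, let $n=2$. The symplectic isometry $\Theta^H$, which is the reflection along $(1,0,1)$ followed by multiplication by $e^h$, maps
$$
    (1,0,-1)\longmapsto(1,h,1)\longmapsto(-1,0,1).
$$
The first two vectors are orthogonal and have square $2$. Thus $\Theta^H$ rotates a copy of $\bZ[i]$ by a right angle. All admissible sublattices are $\Gamma$-equivalent to this copy by Proposition~\ref{prop:bijection} and Corollary~\ref{cor:count}. So for every special $y$, the group $G_{y,s}$ contains an element of order $4$, which cannot lie in $\ker\varepsilon$.
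\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod2}]
Let $C\subseteq\overline{\Aut}$ be generated by $[1]$, together with $\iota$ if $n=1$. This group acts trivially on $Y$. Indeed, Proposition~\ref{prop:prime} shows that $\iota$ acts on $\Stab^\dag(X)$ as a deck transformation with a fixed point. Comparing orders in Proposition~\ref{prop:isotropy}, we see that $G_y=C$ exactly when $y$ is not special.

Let $y$ be special, with lattice $L$. The only negative eigenline of $\rho_L$ in $N_\bR$ is the line orthogonal to $L$, so $\rho_L$ preserves no positive plane of $N_\bR$ other than $P_y$. Hence $G_y$ acts nontrivially on $Y\cong\cH$. A nontrivial automorphism of $\cH$ has at most one fixed point, so $G_y$ fixes only $y$.

Every finite subgroup lies in one of the finite groups $G_y$ with $y\in Y$. If there are no special points, then $C$ is the only maximal finite subgroup. Otherwise, $y\mapsto G_y$ is an equivariant bijection from the special points onto the maximal finite subgroups. By \ref{F:image} and the transitivity of $\cI$ on fibers, the $\overline{\Aut}$-orbits of special points correspond to the $\Gamma$-orbits of admissible sublattices. Proposition~\ref{prop:isotropy} and Corollary~\ref{cor:count} now give the types of the maximal finite subgroups and the numbers of their conjugacy classes. Finally, for $n\geq3$ these subgroups have order $2$, $4$, or $6$, so every subgroup of order $4$ or $6$ is among them.
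\end{proof}

\end{document}
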